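\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Mg}{\mathcal{M}_g}
\newcommand{\Ag}{\mathcal{A}_g}
\newcommand{\BH}{\mathcal{BH}}
\newcommand{\Teich}{\mathcal{T}}

\begin{document}

\title[The bielliptic and bihyperelliptic loci]{A short proof that the
bielliptic and bihyperelliptic loci are not totally geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frediani and Porru proved that the bielliptic locus for $g\geq 4$, and the
locus of double covers of hyperelliptic curves of genus $g'$ for $g\geq 3g'$,
are not totally geodesic in $\Ag$. We deduce both statements from one
dimension count in a single tangent space, using only the first derivative of
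the period map. The proof applies to every irreducible component, and to all
ramified covers with $g\geq 4$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $j:\Mg\to\Ag$ be the Torelli map, from the moduli space of smooth complex
curves of genus $g$ to that of principally polarized abelian varieties. The
latter is a quotient of the Siegel space $H_g$, and a subvariety of $\Ag$ is
called \emph{totally geodesic} if it is the image of a totally geodesic
complex submanifold of $H_g$. We use the same term for a subvariety
$X\subset\Mg$ when the closure of $j(X)$ has this property.

Shimura subvarieties are totally geodesic, and the Coleman--Oort conjecture
predicts that for large $g$ none of positive dimension is generically
contained in $j(\Mg)$. A proof for $g\geq 1000$ is proposed in the preprint
\cite{chen}. In low genus examples come from families of Galois covers, one of
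them being the family of bielliptic curves of genus $3$ \cite{fpp}.

For $g'\geq 2$ let $\BH_{g,g'}\subset\Mg$ be the \emph{bihyperelliptic locus},
whose points are the double covers of hyperelliptic curves of genus $g'$. The
double covers of elliptic curves form the \emph{bielliptic locus}
$\mathcal{B}_g$, for which we also write $\BH_{g,1}$. The main theorem of
Frediani and Porru \cite{fp} states that $\mathcal{B}_g$ is not totally
geodesic for $g\geq 4$, and that $\BH_{g,g'}$ is not totally geodesic for
$g'\geq 2$ and $g\geq 3g'$. We give a short proof of it in the following
slightly stronger form.

\begin{teo}\label{main}
Let $g'\geq 1$ and $g\geq\max(4,2g')$. Then no irreducible component of
$\BH_{g,g'}$ is totally geodesic.
\end{teo}

The inequality $g\geq 2g'$ just says that the covers are ramified.

The proof in \cite{fp} rests on the formula of Colombo, Pirola and Tortora
\cite{cpt}, which relates the second fundamental form of $j$ to the second
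Gaussian map. It requires a suitable quadric containing the canonical curve,
found separately in four cases: by means of a $\mathfrak{g}^1_4$ for bielliptic
curves with $g\geq5$, of the two $\mathfrak{g}^1_3$'s for $g=4$, and of
cyclic covers of $\mathbb{P}^1$ of degree $4$ for $g'=2$ and for $g'\geq3$.
The general bounds for the dimension of totally geodesic subvarieties in
\cite{cfg,fpi} are too large to exclude these loci. More recently Spelta and
Tamborini \cite[Theorem C]{st} determined when the locus of \emph{all} double
covers of curves of genus $g'$ is totally geodesic, which includes the cases
$g'\leq 2$ of Theorem \ref{main}. They compute the algebraic monodromy group,
by degeneration to admissible covers and induction on $g'$. When $g'\geq 3$
one may instead pass to the Jacobian of the quotient curve and quote the fact
that the hyperelliptic locus is not totally geodesic; an argument of this kind,
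again based on the second fundamental form, appears in \cite{fgm}.

Our proof needs no second fundamental form, monodromy or special curves. Seen
as a space of symmetric matrices, the tangent space to a totally geodesic
subvariety is closed under $(A,B)\mapsto A\overline{B}A$. Moving one branch
point of a double cover gives a matrix $B$ of rank one. The products
$A\overline{B}A$ are then directions which keep the quotient curve fixed, and
they span more dimensions than the branch points can supply.

The ingredients are known. The closure property is Cartan's criterion, written
in terms of the Jordan triple product (see \cite{loos}). The Lie bracket of
$H_g$ was studied along the Torelli map by Ghigi and Tamborini \cite{gt}. The
matrix of a Schiffer variation in an orthonormal basis is computed in
\cite[Lemma 2.1]{cf}, and the Schiffer variation at a ramification point is
used in \cite{fp} for $g=4$. What we add is the count that combines them.

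Section \ref{sec:prel} collects standard facts on the Siegel space, the period
map and double covers. Section \ref{sec:proof} contains the proof of Theorem
\ref{main}.

\section{Notation and preliminaries}\label{sec:prel}

\subsection{Lie triple systems}
The Cayley transform identifies $H_g$ with a bounded domain in the space
$S^2\C^g$ of complex symmetric $g\times g$ matrices, and $iI$ with the origin.
In the Cartan decomposition at this point, the tangent vector $A\in S^2\C^g$
corresponds to
\[
X_A=\begin{pmatrix}0&A\\ \overline{A}&0\end{pmatrix}.
\]
By Cartan's criterion \cite[Ch.~IV, Theorem 7.2]{hel}, the tangent space $T$
of a totally geodesic submanifold through the origin is a Lie triple system:
the space $\{X_A: A\in T\}$ is closed under $[[\cdot,\cdot],\cdot]$.

Let $e$ be the last vector of the standard basis of $\C^g$.

\begin{lemma}\label{columns}
Let $T\subset S^2\C^g$ be the tangent space at the origin of a totally
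geodesic complex submanifold, and let $W=\{Ae: A\in T\}$ be the space of last
columns of its elements. If $ee^t\in T$, then $S^2W\subset T$.
\end{lemma}

\begin{proof}
For $A,B\in T$, multiplying matrices gives $[[X_A,X_B],X_A]=X_D$ with
\[
D=2A\overline{B}A-B\overline{A}A-A\overline{A}B ,
\]
so $D\in T$. Replacing $A$ by $iA$ changes the sign of the first term only.
Subtracting, we get $A\overline{B}A\in T$. For $B=ee^t$ this matrix is
$(Ae)(Ae)^t$, and these squares span $S^2W$.
\end{proof}

\subsection{The differential of the period map}
By Serre duality we regard a tangent vector $\xi\in H^1(T_C)$ to the
Teichm\"uller space $\Teich_g$ as a linear form on $H^0(2K_C)$. Let
$\omega_1,\dots,\omega_g$ be any basis of $H^0(K_C)$ which is orthonormal for
the product $i\int_C\alpha\wedge\overline{\beta}$. After an isometry of $H_g$
taking the period point of $C$ to the origin, the differential of the period
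map is, up to a nonzero constant,
\begin{equation}\label{dj}
\xi\longmapsto A(\xi):=\big(\xi(\omega_k\omega_l)\big)_{k,l}\in S^2\C^g .
\end{equation}
Indeed, for a normalized basis with period matrix $\tau$ this is the classical
formula for $d\tau$ (see \cite[Ch.~XI]{acg}). The Gram matrix of that basis is
$2Y$, where $Y=\operatorname{Im}\tau$. So the isometry
$Z\mapsto Y^{-1/2}(Z-\operatorname{Re}\tau)Y^{-1/2}$, which sends $\tau$ to
$iI$, gives \eqref{dj} for one orthonormal basis. The stabilizer $U(g)$, acting
by $A\mapsto UAU^t$, gives it for all the others.

\subsection{Families of double covers}\label{covers}
Let $f:C\to C'$ be a double cover of a curve of genus $g'\geq1$, with
involution $\sigma$ and $2m>0$ branch points. By Riemann--Hurwitz
\[
m=g-2g'+1 .
\]
Superscripts $\pm$ denote the eigenspaces of $\sigma$. The deformations of the
cover form a submanifold $\Teich_g^\sigma\cong\Teich_{g',2m}$ of $\Teich_g$, of
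dimension $3g'-3+2m$ (see \cite{gh}). Its tangent space $H^1(T_C)^+$ consists
of the linear forms vanishing on $H^0(2K_C)^-$, and is dual to $H^0(2K_C)^+$.
The map $\Teich_g^\sigma\to\Teich_{g'}$ which remembers only the quotient curve
is a submersion, with codifferential $f^*$ up to a constant.

Suppose that $C'$ is elliptic or hyperelliptic, with equation $y^2=F(x)$,
$\deg F=2g'+2$. Decompose $H^0(2K_{C'})=P\oplus N$ into the invariant and the
anti-invariant part for $y\mapsto-y$. The space $P$ has basis $x^k(dx/y)^2$,
$0\leq k\leq 2g'-2$, so it is spanned by products of holomorphic $1$-forms.
The space $N$ is the conormal space to the (hyper)elliptic locus in
$\Teich_{g'}$. It is zero if $g'=1$, and has dimension $g'-2$ if $g'\geq2$.

Hence the deformations of $f$ in which $C'$ stays (hyper)elliptic form a smooth
germ $\mathsf{M}\subset\Teich_g^\sigma$, with tangent space
\begin{equation}\label{tangent}
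V=\{\xi\in H^1(T_C)^+ : \xi(f^*N)=0\}.
\end{equation}
These germs all have the same dimension, and their images in $\Mg$ are the
local branches of $\BH_{g,g'}$.

\section{The bielliptic and bihyperelliptic loci are not totally geodesic}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that a component of $\BH_{g,g'}$ is totally geodesic. Let $f:C\to C'$
be a general cover in it, and keep the notation of \ref{covers}. By Torelli's
theorem the period map has discrete fibres, so its restriction to $\mathsf{M}$
is an immersion at the general point $C$. Thus $T:=A(V)$ is the tangent space
of a totally geodesic complex submanifold of $H_g$.

Fix a ramification point $p\in C$. The forms in $H^0(K_C)^+=f^*H^0(K_{C'})$
vanish at $p$, and $K_C$ has no base points. We can therefore choose the
orthonormal basis in \eqref{dj} so that
\[
\langle\omega_1,\dots,\omega_{g'}\rangle=H^0(K_C)^+,\qquad
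\langle\omega_1,\dots,\omega_{g-1}\rangle=H^0(K_C-p).
\]
As $\sigma$ acts unitarily, $\omega_{g'+1},\dots,\omega_g$ is a basis of
$H^0(K_C)^-$.

\smallskip
\emph{Step 1: $T$ contains $ee^t$.}
Take a coordinate $z$ centered at $p$ with $\sigma(z)=-z$, and let $\xi_p$ be
the Schiffer variation $h(z)\,dz^2\mapsto h(0)$. It vanishes on $H^0(2K_C)^-$,
where $h$ is odd, and on $f^*H^0(2K_{C'})$, because $df$ vanishes at $p$. So
$\xi_p\in V$. Since $\omega_g$ is the only element of the basis which is
nonzero at $p$, the matrix $A(\xi_p)$ is a nonzero multiple of $ee^t$. By
Lemma \ref{columns},
\[
S^2W\subset T,\qquad\text{where }
W=\big\{\big(\xi(\omega_k\omega_g)\big)_{k=1,\dots,g} : \xi\in V\big\}.
\]

\smallskip
\emph{Step 2: a lower bound for $d:=\dim W$.}
The $g-g'$ products $\omega_k\omega_g$ with $k>g'$ are linearly independent
elements of $H^0(2K_C)^+$, so the elements of $H^1(T_C)^+$ take arbitrary
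values on them. As $V$ has codimension $\dim N$ in $H^1(T_C)^+$,
\begin{equation}\label{lower}
d\ \geq\ g-g'-\dim N=
\begin{cases} m &\text{if } g'=1,\\ m+1 &\text{if } g'\geq2.\end{cases}
\end{equation}

\smallskip
\emph{Step 3: an upper bound.}
For $k\leq g'$ the product $\omega_k\omega_g$ is anti-invariant, so the first
$g'$ coordinates of every vector of $W$ are zero. Each element of $S^2W$ is
therefore a matrix $A(\xi)$, $\xi\in V$, whose upper left $g'\times g'$ block
is zero. This means that $\xi$ vanishes on the products of invariant $1$-forms,
that is on $f^*P$. By \eqref{tangent} it then vanishes on the whole of
$f^*H^0(2K_{C'})$. Hence
\begin{equation}\label{upper}
\frac{d(d+1)}{2}\ \leq\ (3g'-3+2m)-h^0(2K_{C'})=
\begin{cases} 2m-1 &\text{if } g'=1,\\ 2m &\text{if } g'\geq2.\end{cases}
\end{equation}

\smallskip
If $g'\geq2$, then \eqref{lower} and \eqref{upper} give $m^2-m+2\leq0$, which
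is impossible. If $g'=1$ they give $(m-1)(m-2)\leq0$, which is impossible
because $m=g-1\geq3$.
\end{proof}

\begin{remark}
For $(g,g')=(3,1)$ the two bounds are compatible, with $d=m=2$. This agrees
with the fact that $\mathcal{B}_3$ is totally geodesic \cite{fpp}.
\end{remark}

\begin{remark}
For $g'\geq2$ the hyperelliptic locus may be replaced by any irreducible
subvariety of $\mathcal{M}_{g'}$ of dimension at least $2g'-1$. Let $N$ be the
conormal space to its preimage in $\Teich_{g'}$ at a general point $C'$, and
let $P$ be the span of the products of $1$-forms. The proof uses only that
$\dim N\leq g'-2$ and $P+N=H^0(2K_{C'})$. The equality says that the period map
is an immersion on that preimage at $C'$, and so follows from Torelli's
theorem. Taking all of $\mathcal{M}_{g'}$ one recovers the statement of
\cite[Theorem C]{st} for ramified double covers of curves of genus $g'\geq 2$.
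\end{remark}

\begin{thebibliography}{99}

\bibitem{acg} E.~Arbarello, M.~Cornalba and P.~A.~Griffiths,
\emph{Geometry of algebraic curves, Vol.~II}, Grundlehren Math. Wiss. 268,
Springer, 2011.

\bibitem{chen} J.~Chen, \emph{On the Coleman--Oort conjecture}, preprint,
arXiv:2612.29287.

\bibitem{cf} E.~Colombo and P.~Frediani, \emph{Siegel metric and curvature of
the moduli space of curves}, Trans. Amer. Math. Soc. 362 (2010), 1231--1246.

\bibitem{cfg} E.~Colombo, P.~Frediani and A.~Ghigi, \emph{On totally geodesic
submanifolds in the Jacobian locus}, Internat. J. Math. 26 (2015), 1550005.

\bibitem{cpt} E.~Colombo, G.~P.~Pirola and A.~Tortora, \emph{Hodge-Gaussian
maps}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 30 (2001), 125--146.

\bibitem{fgm} P.~Frediani, G.~P.~Grosselli and A.~Mohajer, \emph{Higher
dimensional Shimura varieties in the Prym loci of ramified double covers},
arXiv:2101.09016.

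\bibitem{fpp} P.~Frediani, M.~Penegini and P.~Porru, \emph{Shimura varieties in
the Torelli locus via Galois coverings of elliptic curves}, Geom. Dedicata 181
(2016), 177--192.

\bibitem{fpi} P.~Frediani and G.~P.~Pirola, \emph{On the geometry of the second
fundamental form of the Torelli map}, Proc. Amer. Math. Soc. 149 (2021),
1011--1024.

\bibitem{fp} P.~Frediani and P.~Porru, \emph{On the bielliptic and
bihyperelliptic loci}, Michigan Math. J. 69 (2020), 571--600;
arXiv:1807.02073.

\bibitem{gt} A.~Ghigi and C.~Tamborini, \emph{Bergman kernel and period map for
curves}, arXiv:2102.04825.

\bibitem{gh} G.~Gonz\'alez-Diez and W.~J.~Harvey, \emph{Moduli of Riemann
surfaces with symmetry}, in: Discrete groups and geometry, London Math. Soc.
Lecture Note Ser. 173, Cambridge Univ. Press, 1992, 75--93.

\bibitem{hel} S.~Helgason, \emph{Differential geometry, Lie groups, and
symmetric spaces}, Academic Press, 1978.

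\bibitem{loos} O.~Loos, \emph{Bounded symmetric domains and Jordan pairs},
lecture notes, University of California, Irvine, 1977.

\bibitem{st} I.~Spelta and C.~Tamborini, \emph{Families of cyclic curve
coverings with maximal monodromy}, preprint, arXiv:2512.23479.

\end{thebibliography}

\end{document}
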